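\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{subsection}

\title{On the localization of global rigid inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ta\"ibi constructed Kaletha's global gerbe and its localization maps in a tower
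of finite levels, and deduced that global rigid inner forms are almost
everywhere unramified. We determine exactly which data of finite level occur in
such a tower: they are those satisfying an explicit reciprocity law. For a
totally complex number field and a suitable choice of lifts of places, we then
construct a tower in which localization is, at almost all places, simply
restriction to the decomposition group. In particular one finite extension
accounts for almost all localizations of a given rigid inner form. This
statement fails if there is a real place, where we prove a substitute, and it
fails for almost every choice of lifts.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a number field $F$ with absolute Galois group $\Gamma$. To state Arthur's
multiplicity formula for a reductive group which is not quasi-split, one has to
rigidify the group at every place $v$ of $F$, in a coherent way. For this
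purpose Kaletha \cite{Kalri,Kalgri} constructed extensions
\[ 1 \to P_v \to \E_v \to \Gamma_v \to 1, \qquad 1 \to P \to \E \to \Gamma \to 1 \]
of the local and global Galois groups, and morphisms $\loc_v : \E_v \to \E$.
The global objects depend on an auxiliary set $\dot V$ of lifts of the places of
$F$ to $\overline F$. Any $\dot V$ whose decomposition groups have dense union
may be used \cite{KT}. If $Z$ is a finite central subgroup of a linear algebraic
group $G$, a global rigid inner form is given by a continuous $1$-cocycle
$z : \E \to G(\overline F)$ mapping $P$ to $Z$. The coherent families are the
families $(z \circ \loc_v)_v$.

Write $P = \varprojlim P_k$ with $P_k$ finite. The main result of Ta\"ibi's paper
\cite{Taibi} is a construction of $\E$ and of the maps $\loc_v$ from
$2$-cocycles $\xi_k \in Z^2(\Gamma,P_k)$ and cochains
$\eta_{k,v} \in C^1(\Gamma_v,P_k)$, compatible as $k$ varies. Here $\eta_{k,v}$
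compares the restriction of $\xi_k$ with the local gerbe. These cochains are
derived from a compatible family of Tate cocycles, which is obtained by
compactness or as a limit \cite[Theorem 4.4.2, Propositions 5.2.3, 5.4.5 and
5.5.2]{Taibi}. It follows that for almost all $v$ the cocycle $z \circ \loc_v$ is
inflated from a finite unramified extension $K(v)/F_v$ \cite[Proposition
6.1.1]{Taibi}. Ta\"ibi remarks that one does not seem to be able to take for the
$K(v)$ the completions of one finite extension of $F$. For a pure inner form this
is possible, since localization is restriction and no $\eta_{k,v}$ appears. This
leaves the following questions.

\begin{prob}
Which data $(\xi_k,(\eta_{k,v})_v)$ of a given finite level belong to a
compatible tower? Is there a tower in which, for each $k$, almost all
$\eta_{k,v}$ vanish?
\end{prob}

We answer both. To data $D$ of finite level we attach a homomorphism
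\[ \rec_D : Z^1(\Gamma, X^*(P_k)) \longrightarrow \Q/\Z, \]
given by a finite sum of local invariants. We show that $D$ belongs to a tower if
and only if $\rec_D = 0$, and that every tower defines Kaletha's gerbe (Theorem
\ref{t:tower}). So the tower can be built one level at a time, without Tate
cocycles. There are two converses to Ta\"ibi's ramification result as a
consequence. The canonical class is the only class with the correct local
restrictions which has the ramification property (Corollary \ref{c:canonical});
one class without it was constructed in \cite[Proposition 6.3.1]{Taibi}. And a
family of local rigid cocycles lifting a given global inner twist is coherent if
and only if it is almost everywhere unramified and satisfies the reciprocity law
(Theorem \ref{t:coherent}).

Our main result, Theorem \ref{t:main}, concerns the second question. If $F$ is
totally complex, then for a suitable $\dot V$ there is a tower in which, for each
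$k$, almost all $\eta_{k,v}$ vanish. In other words, there is a single continuous
section $s : \Gamma \to \E$ such that for all $G$, $Z$ and $z$,
\[ z \circ \loc_v \ \text{ is inflated from } \ (z \circ s)|_{\Gamma_v}
   \quad \text{for almost all } v. \]
Since $z \circ s$ factors through a finite Galois group, one can then take
$K(v) = K_v$ for a finite extension $K/F$. For arbitrary $F$ we prove the same
statement for those $z$ such that $z(\loc_v(P_v))$ has odd order at every real
place $v$. For all $z$ we prove that $z \circ \loc_v$ is, for almost all $v$, the
unramified cocycle which agrees with $z \circ s$ at Frobenius (Corollary
\ref{c:main}).

Neither restriction can simply be dropped. If $F$ has a real place, then for
every $\dot V$ some rigid inner form of $\mathrm{SL}_2$ admits no such field $K$
(Proposition \ref{p:real}). For any $F$ and almost every $\dot V$, in the sense of
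Haar measure, Frobenius elements are equidistributed in $\E$, and only pure inner
forms admit such a field (Proposition \ref{p:random}). In section \ref{s:eff} we
give a finite test for the existence of a global rigid inner form with prescribed
localizations in a finite set $S$ and integral outside $S$, and we apply it to
the example of \cite[\S 7.2]{Taibi}.

The proof of Theorem \ref{t:main} has two further ingredients. The first is a
formula for the variation of $\rec_D$ with $\dot V$. It allows us to prescribe
almost all $\eta_{k,v}$, and then to restore the reciprocity law by moving
finitely many lifts slightly. The second is the construction of $2$-cocycles on
$\Gamma$ which vanish identically on every procyclic subgroup. This rests on
Tate's theorem $H^2(\Gamma,\Q/\Z)=0$.

Let us mention related work. Coherent families of cohomology \emph{classes} are
described in \cite[\S\S 3.7--3.8]{Kalgri}; see \cite{Kang} for recent results on
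these cohomology sets. Our results concern cocycles modulo coboundaries of $Z$,
which is the precision needed for automorphic applications. Dillery \cite{Dillery}
constructed the gerbe and proved the ramification property over function fields,
which we do not treat. The formula for $\rec_D$ is modelled on Tate's cochain
formula for the Poitou--Tate pairing \cite[I, \S 4]{Milne}. Close relatives are
the Cassels--Tate pairing of \cite{MS} and the Brauer--Manin invariant of a gerbe
\cite{DEZ}. For Kottwitz's gerbes, the idea that local-global compatibility data
behave like a choice of decomposition groups appears in the work of Sempliner and
Taylor \cite{ST}.

\section{Notation}

Let $V$ be the set of places of $F$. For a finite Galois extension $K/F$ in
$\overline F$ we write $\Gamma_K = \Gal(\overline F/K)$ and
$\Gamma_{K/F} = \Gal(K/F)$. For $v \in V$ fix an algebraic closure
$\overline{F_v}$, with Galois group $\Gamma_v$. For $v$ finite let
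$I_v \subset \Gamma_v$ be the inertia group and $\phi_v \in \Gamma_v$ a Frobenius
element.

Instead of $\dot V$ we use a \emph{system of embeddings}
$\iota = (\iota_v : \overline F \to \overline{F_v})_{v \in V}$ over $F$. It
determines $\dot V$ and embeddings $\Gamma_v \subset \Gamma$. We call $\iota$
\emph{dense} if $\bigcup_v \Gamma_v$ is dense in $\Gamma$. Each $\Gamma_v$ is
nowhere dense, so finitely many places may be omitted from this union. The
compact group $\prod_v \Gamma$ acts simply transitively on systems of embeddings,
by $\iota\gamma = (\iota_v \circ \gamma_v)_v$. This gives a probability measure
on the set of such systems.

Galois modules are written additively, including the module $\mu$ of all roots
of unity. Cochains are continuous and normalized. The restriction of a global
cochain $x$ along $\iota_v$ is written $x|_v$. A local cochain is
\emph{unramified} if it is inflated from $\Gamma_v/I_v$. The letter $Z$ denotes a
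finite commutative algebraic group over $F$, and also its group of points over
$\overline F$ or $\overline{F_v}$. We put $A = \Hom(Z,\mu)$, and
$B^\vee = \Hom(B,\Q/\Z)$ for a torsion group $B$. The group of everywhere locally
trivial classes in $H^i(F,Z)$ is $\ker^i(F,Z)$. For $\xi \in Z^2(F,Z)$, the
extension $Z \boxtimes_\xi \Gamma$ is $Z \times \Gamma$ with the law
\[ (x \boxtimes \sigma)(y \boxtimes \tau)
   = (x + \sigma y + \xi(\sigma,\tau)) \boxtimes \sigma\tau. \]

\section{Preliminaries}

\subsection{Kaletha's gerbes}
\label{s:gerbes}

Let $M_v$ be the module of locally constant functions $f : \Gamma_v \to \Q/\Z$,
subject to $\sum_\tau f(\tau) = 0$ if $v$ is archimedean. The action is
$(\sigma f)(\tau) = f(\sigma^{-1}\tau)$. We have $H^1(F_v,M_v) = 0$, because $M_v$
is induced for $v$ finite, and is $\Q/\Z$ with the sign action for $v$ real. Put
$P_v = \Hom(M_v,\mu)$. The local class of \cite[\S 3]{Kalri} is characterized by
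\begin{equation} \label{e:localclass}
\inv_v(\xi_v \cup f) = -f(1) \quad \text{for all constant } f \in M_v.
\end{equation}
We fix a cocycle $\xi_v \in Z^2(F_v,P_v)$ in this class and put
$\E_v = P_v \boxtimes_{\xi_v} \Gamma_v$.

Fix $\iota$. A morphism $\lambda_v : P_v \to Z$ over $F_v$ is determined by its
transpose $\lambda_v^* : A \to M_v$, and hence by the element
$\Lambda_v \in A^\vee$ such that $\lambda_v^*(a)(\tau) = \Lambda_v(\tau^{-1}a)$.
For $v$ finite every element of $A^\vee$ occurs. A \emph{type} is a family
$(\lambda_v)_{v \in V}$ of such morphisms, almost all zero.

Let $M$ be the module of families $f = (f_v)_{v \in V}$ of locally constant
functions $\Gamma \to \Q/\Z$, almost all zero, such that
\[ \sum_v f_v = 0, \qquad
   \sum_{\tau \in \Gamma_v} f_v(\sigma\tau) = 0 \quad
   (v \text{ archimedean},\ \sigma \in \Gamma). \]
The group $\Gamma$ acts by left translation. Put $P = \Hom(M,\mu)$, and let
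$\lambda_{\infty,v} : P_v \to P$ be the transpose of $f \mapsto f_v|_{\Gamma_v}$.
These are Kaletha's objects: in \cite[\S\S 2.4--2.6]{KT} substitute
$f_v(\sigma) = f(\sigma,\sigma\dot v)$, and note that the trace conditions at
finite places disappear in the direct limit.

Fix an exhaustive tower $(E_k)_{k \geq 0}$ of totally complex finite Galois
extensions of $F$, and a cofinal divisibility chain $(N_k)$ with $N_0 = 1$ and
$\mu_{N_k} \subset E_k$. Fix an exhaustive increasing sequence of finite sets
$S_k \subset V$, containing the archimedean places and a finite place $v_0$. Let
$M_k$ be the set of $f \in M$ killed by $N_k$, such that $f_v = 0$ for
$v \notin S_k$ and every $f_v$ factors through $\Gamma_{E_k/F}$. Let $P_k$ be the
dual finite group over $F$. Thus $P_0 = 0$ and $P = \varprojlim P_k$, with
surjective transition maps $\rho_k : P_{k+1} \to P_k$.

The maps $\lambda_{\infty,v}$ induce the \emph{universal type} $(\lambda_{k,v})_v$
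of $P_k$, for which $\Lambda_{k,v}(f) = f_v(1)$. The group $P_k$ and its universal
type depend only on the restrictions $\iota_v|_{E_k}$ for $v \in S_k$. No non-zero
submodule of $M_k$ is killed by all $\Lambda_{k,v}$.

\begin{lemm} \label{l:M}
We have $H^1(F,M) = 0$. A type $(\lambda_v)$ of $Z$ has the form
$(\pi \circ \lambda_{\infty,v})$ for a morphism $\pi : P \to Z$ over $F$ if and
only if $\sum_v \Lambda_v = 0$, and $\pi$ is then unique.
\end{lemm}
\begin{proof}
Forgetting $f_{v_0}$ identifies $M$ with
$\bigoplus_{v \neq v_0} \mathrm{ind}_{\Gamma_v}^{\Gamma} M_v$, so the first claim
follows from Shapiro's lemma. The transpose of $\pi$ must be given by
$\pi^*(a)_v(\sigma) = \Lambda_v(\sigma^{-1}a)$. This family lies in $M$ for all
$a$ exactly when $\sum_v \Lambda_v = 0$.
\end{proof}

For dense $\iota$, Kaletha defines a \emph{canonical class} in $H^2(F,P)$
(\cite[\S 3.5]{Kalgri}, \cite[\S 3.3]{KT}). Let $\xi_\infty$ be any cocycle in it
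and $\E = P \boxtimes_{\xi_\infty} \Gamma$. We use the following two properties.
\begin{itemize}
\item[(K1)] For each $v$ there is $\eta_{\infty,v} \in C^1(F_v,P)$, unique up to a
coboundary, such that
$\xi_\infty|_v = \lambda_{\infty,v}(\xi_v) + \dd\eta_{\infty,v}$
\cite[Proposition 3.4.5 and \S 3.6]{Kalgri}.
\item[(K2)] For each $k$, the image of $\eta_{\infty,v}$ in $C^1(F_v,P_k)$ is
unramified for almost all $v$ \cite[\S 6.2]{Taibi}.
\end{itemize}
The localization map, well defined up to conjugation by $P$, is
\begin{equation} \label{e:loc}
\loc_v(x \boxtimes \sigma)
 = \bigl(\lambda_{\infty,v}(x) - \eta_{\infty,v}(\sigma)\bigr) \boxtimes \sigma.
\end{equation}

\subsection{Galois cohomology of number fields}

We recall some classical results. For (F1) and (F2) see \cite[I, \S 4]{Milne} or
\cite[Chapter VIII]{NSW}.
\begin{itemize}
\item[(F1)] We have $H^2(F,\mu) = \mathrm{Br}(F)$, on which the sum of the local
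invariants vanishes, and $H^3(F,\mu) = H^3(F,\overline F^\times) = 0$.
\item[(F2)] (Poitou--Tate) The local pairings give exact sequences
\begin{gather*}
H^1(F,Z) \to {\prod_v}' H^1(F_v,Z) \to H^1(F,A)^\vee \to \ker^1(F,A)^\vee \to 0, \\
H^2(F,Z) \to \bigoplus_v H^2(F_v,Z) \to H^0(F,A)^\vee.
\end{gather*}
The groups $\ker^2(F,Z)$ and $\ker^1(F,A)$ are finite of the same order. The
classes in $H^1(F,Z)$ unramified outside a given finite set form a finite group.
Finally $H^3(F,Z) = \bigoplus_{v \text{ real}} H^3(F_v,Z)$.
\item[(F3)] (Tate) We have $H^2(U,\Q/\Z) = 0$ for every closed subgroup $U$ of
$\Gamma$. For $U$ open this is \cite[Theorem 4]{SerreDurham}, and the general
case follows by a direct limit.
\item[(F4)] The absolute Galois group of the cyclotomic $\Z_p$-extension of a
totally complex number field has $\mathrm{cd}_p \leq 1$ \cite[II.3.3]{SerreCG}.
\item[(F5)] (Artin) An element of order $2$ in $\Gamma$ generates its own
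centralizer.
\end{itemize}
We also use that an unramified $2$-cocycle with finite coefficients is the
coboundary of an unramified cochain, since $\widehat\Z$ has cohomological
dimension $1$.

\section{A reciprocity law at finite level}

In this section $\iota$ need not be dense.

\subsection{Localized cocycles}

\begin{defi}
A \emph{localized cocycle} with values in $Z$ is a triple
$D = (\xi,(\lambda_v),(\eta_v))$, where $\xi \in Z^2(F,Z)$, $(\lambda_v)$ is a
type, and the cochains $\eta_v \in C^1(F_v,Z)$ are unramified for almost all $v$
and satisfy
\begin{equation} \label{e:datum}
\xi|_v = \lambda_v(\xi_v) + \dd\eta_v \quad \text{for all } v \in V.
\end{equation}
For $b \in C^1(F,Z)$ and elements $x_v \in Z$, we call
$(\xi + \dd b,(\lambda_v),(\eta_v + b|_v + \dd x_v))$ \emph{equivalent} to $D$.
\end{defi}

Localized cocycles form an abelian group, and a morphism $\pi : Z \to Z'$ sends
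$D$ to a localized cocycle $\pi D$. Equation \eqref{e:datum} says that
$\ell_v(x \boxtimes \sigma) = (\lambda_v(x) - \eta_v(\sigma)) \boxtimes \sigma$
defines a homomorphism $\ell_v : \E_v \to Z \boxtimes_\xi \Gamma$.

\begin{lemm} \label{l:exist}
If $\sum_v \Lambda_v$ vanishes on $A^\Gamma$, there is a localized cocycle of type
$(\lambda_v)$.
\end{lemm}
\begin{proof}
For $a \in A^\Gamma$ we have $\inv_v(\lambda_v(\xi_v) \cup a) = -\Lambda_v(a)$ by
\eqref{e:localclass}. By (F2) some $\xi$ has the required local classes. For
almost all $v$ we have $\lambda_v = 0$ and $\xi|_v$ is unramified, so $\eta_v$ can
be taken unramified.
\end{proof}

\subsection{The reciprocity map}

Let $D$ be a localized cocycle and $c \in Z^1(F,A)$. By (F1) there is
$\epsilon \in C^2(F,\mu)$ with $\dd\epsilon = \xi \cup c$. For each $v$ there is
$m_v \in M_v$ with $\dd m_v = \lambda_v^*(c|_v)$. Since
$\dd(\xi_v \cup m_v) = \lambda_v(\xi_v) \cup c|_v$, equation \eqref{e:datum} shows
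that the argument of $\inv_v$ in
\begin{equation} \label{e:localterm}
r_v(c,\epsilon)
 = \inv_v\bigl(\epsilon|_v - \xi_v \cup m_v - \eta_v \cup c|_v\bigr) - m_v(1)
\end{equation}
is a cocycle. Two choices of $m_v$ differ by a constant function, so by
\eqref{e:localclass} they give the same value. For almost all $v$ we may take
$m_v = 0$ and the cocycle is unramified, so that $r_v(c,\epsilon) = 0$.

\begin{defi}
We put $\rec_D(c) = \sum_{v \in V} r_v(c,\epsilon) \in \Q/\Z$.
\end{defi}

By (F1) this does not depend on $\epsilon$. It is additive in $c$ and in $D$.

\begin{lemm} \label{l:rec}
\begin{enumerate}
\item Equivalent localized cocycles have the same reciprocity map.
\item For $\pi : Z \to Z'$ we have $\rec_{\pi D}(c') = \rec_D(\pi^* c')$.
\item For $a \in A$ we have $r_v(\dd a,\xi \cup a) = -\Lambda_v(a)$, and so
$\rec_D(\dd a) = -\sum_v \Lambda_v(a)$.
\item If $D = (0,0,(y_v))$ then $\rec_D(c) = -\sum_v \inv_v(y_v \cup c|_v)$.
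\end{enumerate}
\end{lemm}
\begin{proof}
For (1), replace $\epsilon$ by $\epsilon + b \cup c$ and note that
$\dd x_v \cup c|_v$ is a coboundary. Claims (2) and (4) follow from the
definition. For (3) take $m_v = \lambda_v^*(a)$. The cocycle in
\eqref{e:localterm} is then
$\dd\eta_v \cup a - \eta_v \cup \dd a = \dd(\eta_v \cup a)$.
\end{proof}

\begin{prop} \label{p:class}
Fix a type with $\sum_v \Lambda_v = 0$. Then $D \mapsto \rec_D$ is a bijection
from the set of equivalence classes of localized cocycles of this type onto
$H^1(F,A)^\vee$.
\end{prop}
\begin{proof}
The map is defined by Lemma \ref{l:rec}, and its source is non-empty by Lemma
\ref{l:exist}. By additivity we may assume that the type is zero. The group
$\mathcal H$ of classes of type zero lies in an exact sequence
\[ H^1(F,Z) \to {\prod_v}' H^1(F_v,Z) \to \mathcal H \to \ker^2(F,Z) \to 0, \]
where $(y_v)$ maps to $(0,0,(y_v))$ and $D$ maps to the class of $\xi$. Compare
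it with the first sequence in (F2), using Lemma \ref{l:rec}(4). We are reduced to
showing that the induced map $\ker^2(F,Z) \to \ker^1(F,A)^\vee$ is bijective.
These finite groups have the same order. So it suffices to find, for each
$c \in Z^1(F,A)$ whose class has order $n > 1$, a localized cocycle $D$ of type
zero with $\rec_D(c) \neq 0$.

Let $N$ be the exponent of $A$. Put $A' = A \oplus (\Z/N\Z)a'$, with
$\sigma a' = a' + c(\sigma)$, and let $\pi : Z' \to Z$ be dual to $A \subset A'$.
Define a type of $Z'$ as follows: $\Lambda'_{v_0}$ is zero on $A$ and sends $a'$
to $1/n$, and $\Lambda'_v = 0$ for $v \neq v_0$. If $a + ja'$ is
$\Gamma$-invariant, then $jc$ is a coboundary and $n$ divides $j$. So Lemma
\ref{l:exist} gives a localized cocycle $D'$ of this type. Then $\pi D'$ has type
zero, and $\rec_{\pi D'}(c) = \rec_{D'}(\dd a') = -1/n$.
\end{proof}

\subsection{Change of embeddings}

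For $g \in \Gamma$ and a cochain $x$ on $\Gamma$, write $\sigma' = g^{-1}\sigma g$
and put
\begin{align*}
({}^g x)(\sigma_1,\dots,\sigma_n) &= g\,x(\sigma_1',\dots,\sigma_n'), \\
(h_g x)(\sigma_1,\dots,\sigma_{n-1}) &= \sum_{i=0}^{n-1} (-1)^i
 x(\sigma_1,\dots,\sigma_i,g,\sigma_{i+1}',\dots,\sigma_{n-1}').
\end{align*}
This is the usual homotopy: ${}^g x - x = \dd h_g x + h_g \dd x$. The restriction
of $x$ along $\iota_v \circ g$ is $({}^g x)|_v$. Hence, for
$\gamma \in \prod_v \Gamma$,
\[ D \longmapsto D^\gamma
   = \bigl(\xi,(\lambda_v),(\eta_v + (h_{\gamma_v}\xi)|_v)\bigr) \]
is a bijection from localized cocycles for $\iota$ to localized cocycles for
$\iota\gamma$. It replaces $\ell_v$ by
$(0 \boxtimes \gamma_v)^{-1}\,\ell_v\,(0 \boxtimes \gamma_v)$. If $\xi$ is
inflated from $\Gamma_{K/F}$ and all $\gamma_v$ lie in $\Gamma_K$, then
$h_{\gamma_v}\xi = 0$, and $D^\gamma$ consists of the same cochains as $D$.

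\begin{prop} \label{p:change}
We have $\rec_{D^\gamma} = \rec_D - \theta(\gamma)$, where
$\theta(\gamma)(c) = \sum_v \Lambda_v(c(\gamma_v))$ and $\Lambda_v$ is computed
using $\iota$.
\end{prop}
\begin{proof}
Fix $v$, and put $g = \gamma_v$ and $a = c(g)$. Then ${}^g c = c + \dd a$. Writing
out its three terms gives $h_g(\xi \cup c) = h_g\xi \cup {}^g c + \xi \cup a$.
Therefore
\[ {}^g\epsilon - h_g\xi \cup {}^g c = \epsilon + \xi \cup a + \dd h_g\epsilon. \]
So the term \eqref{e:localterm} for $D^\gamma$ equals the term
$r_v(c + \dd a,\epsilon + \xi \cup a)$ for $D$. By Lemma \ref{l:rec}(3) this is
$r_v(c,\epsilon) - \Lambda_v(a)$.
\end{proof}

\begin{coro} \label{c:move}
Let $S \subset V$ be a finite set outside which $\lambda_v = 0$, and let $K/F$ be
a finite Galois extension such that $\Gamma_K$ acts trivially on $A$. Assume that
no non-zero submodule of $A$ is killed by all $\Lambda_v$. Then $\theta$ is a
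continuous homomorphism from $\prod_{v \in S} \Gamma_K$ onto the annihilator of
$Z^1(\Gamma_{K/F},A)$ in $Z^1(F,A)^\vee$. In particular, if $\rec_D$ vanishes on
$Z^1(\Gamma_{K/F},A)$, then $\rec_{D^\gamma} = 0$ for some
$\gamma \in \prod_{v \in S} \Gamma_K$.
\end{coro}
\begin{proof}
For $c \in Z^1(F,A)$, the restriction $c|_{\Gamma_K}$ is a $\Gamma$-equivariant
homomorphism. So $\theta$ is a continuous homomorphism, and its image is compact.
The cocycle $c$ is killed by this image if and only if the submodule
$c(\Gamma_K)$ is killed by all $\Lambda_v$. This means that $c(\Gamma_K) = 0$,
that is $c \in Z^1(\Gamma_{K/F},A)$. We conclude by Pontryagin duality.
\end{proof}

\section{Construction of the gerbe in a tower}

\subsection{Towers and the canonical class}

A \emph{tower} for $\iota$ is a sequence of localized cocycles
$D_k = (\xi_k,(\lambda_{k,v}),(\eta_{k,v}))$, with values in $P_k$ and of
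universal type, such that $\rho_k D_{k+1} = D_k$ for all $k$.

\begin{theo} \label{t:tower}
\begin{enumerate}
\item A localized cocycle $D_k$ of universal type with values in $P_k$ belongs
to a tower if and only if $\rec_{D_k} = 0$. In particular towers exist.
\item All towers give the same class $\varprojlim \xi_k$ in $H^2(F,P)$. If
$\iota$ is dense this is the canonical class, and the cochains
$\varprojlim_k \eta_{k,v}$ define the maps $\loc_v$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $(D_j)$ be a tower and $c \in Z^1(F,M_k)$. By Lemma \ref{l:M} we have
$c = \dd f$ for some $j \geq k$ and $f \in M_j$. By Lemma \ref{l:rec},
\[ \rec_{D_k}(c) = \rec_{D_j}(\dd f) = -\sum_v f_v(1) = 0. \]
Conversely suppose that $\rec_{D_k} = 0$, as is the case for $D_0 = 0$. By
Proposition \ref{p:class} there is $D$ of universal type with values in $P_{k+1}$
such that $\rec_D = 0$. By the same proposition $\rho_k D$ is equivalent to $D_k$.
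Lift the elements $b$ and $x_v$ defining this equivalence to $P_{k+1}$. We obtain
$D_{k+1}$ equivalent to $D$ with $\rho_k D_{k+1} = D_k$, and we continue by
induction.

(2) Let $(D_k)$ and $(D'_k)$ be towers. Let $B_k$ be the set of
$b \in C^1(F,P_k)$ which, for suitable $x_v$, transform $D_k$ into $D'_k$. It is
non-empty by (1) and Proposition \ref{p:class}. Two of its elements differ by a
cocycle with class in $\ker^1(F,P_k)$, so it is finite. Hence $\varprojlim B_k$
is non-empty, and the two limit cocycles are cohomologous. If $\iota$ is dense,
(K1) and (K2) say that the canonical class comes from a tower. The last claim
follows from the uniqueness in (K1).
\end{proof}

\begin{coro} \label{c:canonical}
For dense $\iota$, the canonical class is the only class in $H^2(F,P)$ satisfying
{\rm (K1)} and {\rm (K2)}. \qed
\end{coro}

\subsection{Coherent families of local cocycles}
\label{s:coherent}

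Let $\iota$ be dense. Let $G$ be a linear algebraic group over $F$ and $Z$ a
finite central subgroup. A \emph{rigid cocycle} is a continuous $1$-cocycle
$\E \to G(\overline F)$ mapping $P$ to $Z$, and similarly for $\E_v$. We write
$z \circ \loc_v$ for the localization of $z$, with values in $G(\overline{F_v})$.

Fix $\bar z \in Z^1(F,G/Z)$ and a continuous lift
$\dot z : \Gamma \to G(\overline F)$ with $\dot z(1) = 1$. Define
$\xi \in Z^2(F,Z)$ by
$\dot z(\sigma)\,\sigma(\dot z(\tau)) = \xi(\sigma,\tau) \cdot \dot z(\sigma\tau)$.
The local rigid cocycles lifting $\bar z|_v$ are exactly the maps
\begin{equation} \label{e:zv}
z_v(x \boxtimes \sigma) = (\lambda_v(x) - \eta_v(\sigma)) \cdot \dot z|_v(\sigma)
\end{equation}
with $(\lambda_v,\eta_v)$ satisfying \eqref{e:datum}. So a family $(z_v)$ of such
lifts, almost all unramified, is the same thing as a localized cocycle $D$ with
first component $\xi$. Another choice of $\dot z$ gives an equivalent localized
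cocycle, and we may put $\rec_{(z_v)} = \rec_D$.

\begin{theo} \label{t:coherent}
For each $v$ let $z_v$ be a rigid cocycle lifting $\bar z|_v$. The following are
equivalent.
\begin{enumerate}
\item There is a global rigid cocycle $z$ lifting $\bar z$ such that
$z \circ \loc_v = z_v$ modulo $B^1(F_v,Z)$ for all $v$.
\item Almost all $z_v$ are unramified, and $\rec_{(z_v)} = 0$.
\end{enumerate}
The cocycle $z$ is unique up to an everywhere locally trivial element of
$Z^1(F,Z)$.
\end{theo}
\begin{proof}
Let $(D_k)$ be the tower defined by $\xi_\infty$ and the $\eta_{\infty,v}$. The
global rigid cocycles lifting $\bar z$ are the maps
$z(x \boxtimes \sigma) = (\pi(x) - b(\sigma)) \cdot \dot z(\sigma)$, where
$\pi : P \to Z$ factors through some $P_k$ and $\xi = \pi(\xi_k) + \dd b$. By
\eqref{e:loc}, the family $(z \circ \loc_v)$ corresponds to
\[ \bigl(\pi(\xi_k) + \dd b,\ (\pi \circ \lambda_{k,v}),\
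   (\pi(\eta_{k,v}) + b|_v)\bigr). \]
So (1) says that $(z_v)$ corresponds to a localized cocycle $D$ equivalent to some
$\pi D_k$. This implies (2) by Theorem \ref{t:tower}.

Conversely, (2) implies $\sum_v \Lambda_v = 0$ by Lemma \ref{l:rec}(3). By Lemma
\ref{l:M} there is a unique $\pi$ such that $D$ and $\pi D_k$ have the same type.
They are equivalent by Proposition \ref{p:class}. The cochain $b$ is determined
up to an everywhere locally trivial cocycle.
\end{proof}

\section{Localization by restriction}

If $\lambda_v = 0$ and $\eta_v = 0$, then $\xi$ vanishes on
$\Gamma_v \times \Gamma_v$. To achieve this at almost all places we need sections
of extensions of $\Gamma$ which are homomorphisms on every procyclic subgroup. We
construct them one prime at a time.

In sections \ref{s:thin} and \ref{s:good} we fix a prime $p$. Let
$\chi : \Gamma \to \Z_p$ be a surjection defining the cyclotomic
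$\Z_p$-extension. Put $R = \ker\chi$, $R_n = \chi^{-1}(p^n\Z_p)$ and
$L = F(\sqrt{-1})$. By (F4) we have $\mathrm{cd}_p(R \cap \Gamma_L) \leq 1$.

\subsection{Thin subgroups}
\label{s:thin}

\begin{defi}
A closed subgroup $H$ of $\Gamma$ is \emph{thin} if $H \not\subset R$ and
$H \cap R$ has order prime to $p$.
\end{defi}

If $H$ is thin, $\chi$ maps each $p$-Sylow subgroup of $H$ isomorphically onto
$\chi(H) \simeq \Z_p$. In particular $\mathrm{cd}_p(H) = 1$, and these Sylow
subgroups are conjugate under $H \cap R$. A procyclic subgroup is either thin or
contained in $R$. The next lemma is in the spirit of Geyer's theorem that closed
abelian subgroups of $\Gamma$ are procyclic \cite{Geyer}.

\begin{lemm} \label{l:thin}
Every $x \in \Gamma \smallsetminus R$ lies in a largest thin subgroup $H_x$, and
$H_x$ contains the centralizer of $x$.
\end{lemm}
\begin{proof}
Let $H$ be the closed subgroup generated by the centralizer of $x$ and by all
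thin subgroups containing $x$. We must show that $H \cap R$ has order prime to
$p$.

Let $U \subset \Gamma_L$ be an open normal subgroup of $H$, and put
$N = U \cap R$. Let $N/N_0$ be the maximal abelian pro-$p$ quotient of $N$, so
that $N_0$ is normal in $H$. Choose $n \geq 1$ such that $y = x^n$ lies in $U$.
If $g$ belongs to a thin subgroup $H'$ containing $x$, the commutator $[g,y]$
lies in $H' \cap N$. This group has order prime to $p$, so it is contained in
$N_0$. Hence $y$ is central in $H/N_0$, and it acts trivially on
$B = H^1(N,\Q_p/\Z_p)$.

The closed subgroup $U'$ generated by $N$ and $y$ is an extension of $\Z_p$ by
$N$. The Hochschild--Serre spectral sequence embeds $H^1(\Z_p,B) \simeq B$ into
$H^2(U',\Q_p/\Z_p)$, which is zero by (F3). So $B = 0$. Since
$\mathrm{cd}_p(N) \leq 1$, the group $N$ has no cohomology in positive degrees
with trivial $p$-primary coefficients.

Put $N' = H \cap R \cap \Gamma_L$. By the above, inflation from the finite group
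$N'/N$ to $N'$ is an isomorphism on cohomology with $p$-primary coefficients.
Thus $\mathrm{cd}_p(N'/N) \leq 1$, so $N'/N$ has order prime to $p$. As $U$ is
arbitrarily small, $N'$ has order prime to $p$.

The index of $N'$ in $H \cap R$ is at most $2$. If $H$ is not thin, then $p = 2$
and $H \cap R$ has a Sylow subgroup $\{1,\kappa\}$. By the Frattini argument, $H$
is generated by $H \cap R$ and the centralizer of $\kappa$ in $H$. By (F5) this
gives $H \subset R$, contradicting $x \in H$.
\end{proof}

\begin{lemm} \label{l:slice}
Let $x \in \Gamma \smallsetminus R$, and let $\Omega$ be an open subgroup of
$\Gamma$ containing $H_x$. Every sufficiently small neighbourhood $W$ of $x$ has
the following properties.
\begin{enumerate}
\item For $y \in W$ we have $H_y \subset \Omega$.
\item If $g \in \Gamma$ and $gWg^{-1}$ meets $W$, then $g \in \Omega$.
\end{enumerate}
\end{lemm}
\begin{proof}
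For $y \notin R$, we have $g \in H_y$ if and only if $g$ and $y$ generate a thin
subgroup. This holds if and only if, in every finite quotient of $\Gamma$, they
generate an extension of a cyclic $p$-group by a normal subgroup of order prime to
$p$. So the set of such pairs $(g,y)$ is closed in
$\Gamma \times (\Gamma \smallsetminus R)$. Now (1) follows from the compactness of
$\Gamma \smallsetminus \Omega$. If (2) failed for arbitrarily small $W$,
compactness would give an element outside $\Omega$ centralizing $x$. This
contradicts Lemma \ref{l:thin}.
\end{proof}

\subsection{Good sections}
\label{s:good}

\begin{defi}
Let $\mathcal G$ be an extension of $\Gamma$ by a finite $p$-primary module. A
continuous section $s : \Gamma \to \mathcal G$ is \emph{good} if it is a
homomorphism on $R$ and on every thin subgroup, and
\begin{equation} \label{e:equiv}
s(r\sigma r^{-1}) = s(r)s(\sigma)s(r)^{-1}
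\quad \text{for all } r \in R,\ \sigma \in \Gamma.
\end{equation}
\end{defi}

A good section is a homomorphism on every procyclic subgroup. We say that a finite
$\Gamma$-module is \emph{acyclic at infinity} if it is cohomologically trivial for
$\Gamma_v$ at every real place $v$.

\begin{prop} \label{p:good}
Let $\mathcal G' \to \mathcal G$ be a surjective morphism of extensions of
$\Gamma$ by finite $p$-primary modules. Assume that its kernel $C$ is acyclic at
infinity. Then every good section $s$ of $\mathcal G$ lifts to a good section of
$\mathcal G'$.
\end{prop}
\begin{proof}
We use two remarks. A continuous lift of $s$ on a closed subset of $\Gamma$
extends continuously to $\Gamma$, since this holds for maps to the finite set $C$.
If a continuous section is a homomorphism on a closed subgroup, it is one on an
open subgroup containing it, since its $2$-cocycle is locally constant.

\emph{Step 1: a lift near $R$.} Let $C'$ be the kernel of the natural surjection
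$\mathrm{ind}_{\Gamma_L}^\Gamma C \to C$. It is acyclic at infinity, so
$H^3(R,C') = \varinjlim H^3(R_n,C') = 0$ by (F2). Also
$H^2(R,\mathrm{ind}_{\Gamma_L}^\Gamma C) = 0$ by Shapiro's lemma. Hence
$H^2(R,C) = 0$, and $s|_R$ lifts to a homomorphism. Extend it to a continuous lift
$t$ of $s$, and choose $n$ such that $t$ is a homomorphism on $R_n$. Define $m$ by
$p^{m-n} = |C|$.

\emph{Step 2: lifts on thin subgroups.} We claim that for $H$ thin, $s|_H$ lifts
to a homomorphism $t_H$ which agrees with $t$ on $H \cap R_m$. If $H \subset R_n$,
take $t_H = t|_H$. Otherwise choose any homomorphic lift $t_H$, using
$\mathrm{cd}_p(H) = 1$. Since $H^1(H \cap R,C) = 0$, after conjugating by $C$ we
may assume that $t_H = t$ on $H \cap R$. On $H \cap R_n$ the two homomorphisms
differ by a $1$-cocycle with values in $C$. Its zero set is a subgroup of index at
most $|C|$ containing $H \cap R$. Since $\chi(H \cap R_n) = p^n\Z_p$, this
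subgroup contains $H \cap R_m$.

\emph{Step 3: patching.} Let $X = \chi^{-1}(p^m)$, a compact set. Regard $\Z_p$ as
a direct factor of $\widehat\Z$, and define
\[ q : \Gamma \smallsetminus R_m \to X, \qquad
   q(\sigma) = \sigma^{p^m/\chi(\sigma)}. \]
This map is continuous and commutes with conjugation. The element $q(\sigma)$ is a
pro-$p$ element of the thin group generated by $\sigma$, so
$\sigma \in H_{q(\sigma)}$. If $H$ is thin, the elements $q(\sigma)$ for
$\sigma \in H \smallsetminus R_m$ are all conjugate under $H \cap R$, because the
Sylow subgroups are.

For $x \in X$ choose a continuous lift $t_x$ of $s$ which equals $t_{H_x}$ on
$H_x$ and equals $t$ on $R_m$. It is a homomorphism on an open subgroup
$\Omega_x \supset H_x$. Let $W_x$ be a compact open neighbourhood of $x$ in $X$ as
in Lemma \ref{l:slice}. The union ${}^R W_x$ of its $R$-conjugates is compact and
open in $X$. So there are finitely many points $x_i$ and compact open subsets
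$W_i \subset W_{x_i}$ such that the sets ${}^R W_i$ partition $X$. Define
$s' = t$ on $R_m$, and
\[ s'(r\sigma r^{-1}) = t(r)\,t_{x_i}(\sigma)\,t(r)^{-1}
   \quad \text{for } r \in R,\ \sigma \in q^{-1}(W_i). \]
This is well defined. Indeed, if $\sigma$ and $r\sigma r^{-1}$ both lie in
$q^{-1}(W_i)$, then $\sigma$ and $r$ lie in $\Omega_{x_i}$ by Lemma \ref{l:slice},
and $t(r) = t_{x_i}(r)$. The section $s'$ is continuous, is a homomorphism on
$R_m$, and satisfies \eqref{e:equiv}. It lifts $s$ because $s$ satisfies
\eqref{e:equiv}.

It remains to consider a thin subgroup $H \not\subset R_m$. After conjugating by
$R$ we may assume that $H$ contains an element $\sigma_0 \in q^{-1}(W_i)$. Then
$H \subset H_{q(\sigma_0)} \subset \Omega_{x_i}$. Every element of
$H \smallsetminus R_m$ can be written $r\sigma r^{-1}$ with $r \in H \cap R$ and
$q(\sigma) = q(\sigma_0)$. So $s'$ agrees on $H$ with the homomorphism $t_{x_i}$.
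\end{proof}

\subsection{The main construction}

Let $P_k^{\R}$ be the $2$-primary part of the submodule of $P_k$ generated by the
$\lambda_{k,v}(P_v)$ for $v$ real. It is zero if $F$ is totally complex, and
$\rho_k(P_{k+1}^{\R}) = P_k^{\R}$. Put $Q_k = P_k/P_k^{\R}$. The $2$-primary part
of $Q_k$ is dual to that of
\[ \{f \in M_k \mid f_v = 0 \text{ for all archimedean } v\}. \]
Forgetting $f_{v_0}$ shows that this module is free over
$\Z/N_k\Z[\Gamma_{E_k/F}]$. Since $E_k$ is totally complex, $Q_k$ is acyclic at
infinity. Hence so is the kernel of $Q_{k+1} \to Q_k$.

\begin{theo} \label{t:main}
Let $\iota^0$ be a dense system of embeddings and $K_0/F$ a finite Galois
extension. There are a dense system $\iota$, agreeing with $\iota^0$ on $K_0$, and
a tower $(D_k)$ for $\iota$ with the following property. For each $k$ and almost
all $v$, the unramified cochain $\eta_{k,v}$ vanishes at $\phi_v$ and takes values
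in $P_k^{\R}$.

In particular, if $F$ is totally complex then for each $k$ we have
$\eta_{k,v} = 0$ for almost all $v$.
\end{theo}
\begin{proof}
We may assume that $K_0 \supset E_0$. We construct by induction systems $\iota^k$,
increasing finite Galois extensions $K_k \supset E_k$, and localized cocycles
$D_k$ of universal type for $\iota^k$, such that:
\begin{itemize}
\item[(a)] $\rec_{D_k} = 0$, and $\xi_k$ is inflated from $\Gamma_{K_k/F}$;
\item[(b)] for each $p$, the section $\sigma \mapsto 0 \boxtimes \sigma$ of the
extension of $\Gamma$ by the $p$-primary part of $Q_k$ defined by $\xi_k$ is good;
\item[(c)] $\eta_{k,v}(\phi_v) = 0$ for almost all $v$.
\end{itemize}
Start with $D_0 = 0$, and suppose that level $k$ is constructed. Form $P_{k+1}$
using $\iota^k$, and put $C = \ker\rho_k$. By Theorem \ref{t:tower} there is
$D = (\xi,(\lambda_{k+1,v}),(\eta_v))$ with $\rho_k D = D_k$ and $\rec_D = 0$.

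The group $C$ maps onto the kernel of $Q_{k+1} \to Q_k$. So Proposition
\ref{p:good}, applied to each $p$, gives $b \in C^1(F,C)$ such that the sections
induced by $\sigma \mapsto b(\sigma) \boxtimes \sigma$ are good. Replace $D$ by the
equivalent localized cocycle defined by $b$. It still lifts $D_k$, and now it
satisfies (b). Choose $K_{k+1} \supset K_k E_{k+1}$ such that $\xi$ is inflated
from $\Gamma_{K_{k+1}/F}$.

Let $T \supset S_{k+1}$ be a finite set such that, for $v \notin T$, both
$K_{k+1}/F$ and $\eta_v$ are unramified and $\eta_{k,v}(\phi_v) = 0$. For
$v \notin T$ we have $\eta_v(\phi_v) \in C$. Let $y_v \in Z^1(F_v,C)$ be the
unramified cocycle with $y_v(\phi_v) = -\eta_v(\phi_v)$. Put $y_v = 0$ for
$v \in T$, and
\[ D_{k+1} = D + (0,0,(y_v)). \]
This lifts $D_k$ and satisfies (b) and (c). Elements of
$Z^1(\Gamma_{K_{k+1}/F},M_{k+1})$ are unramified outside $T$, so $\rec_{D_{k+1}}$
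vanishes on them by Lemma \ref{l:rec}(4). By Corollary \ref{c:move} there is
$\gamma \in \prod_{v \in S_{k+1}} \Gamma_{K_{k+1}}$ such that $D_{k+1}^\gamma$ has
trivial reciprocity map. Put $\iota^{k+1} = \iota^k\gamma$. This changes neither
$P_{k+1}$ nor its universal type, and $D_{k+1}^\gamma$ consists of the same
cochains as $D_{k+1}$. So (a) holds for $\iota^{k+1}$, which completes the
induction.

Since $\iota^{k+1}$ and $\iota^k$ agree on $K_{k+1}$, there is a system $\iota$
which agrees with $\iota^k$ on $K_{k+1}$ for all $k$. Each $D_k$ is a localized
cocycle of universal type for $\iota$, because this only involves the restriction
of $\iota$ to $K_k$. So $(D_k)$ is a tower for $\iota$. For $v \notin S_k$ the
embeddings $\iota_v$ and $\iota^0_v$ agree on $K_k$. Hence the decomposition groups
for $\iota$ cover $\Gamma_{K_k/F}$ for all $k$, and $\iota$ is dense.

Finally fix $k$. For almost all $v$, the group $\Gamma_v$ has the same image in
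$\Gamma_{K_k/F}$ as the procyclic group generated by $\phi_v$. By (b), $\xi_k|_v$
then takes values in $P_k^{\R}$. So for almost all $v$ the image of $\eta_{k,v}$ in
$Q_k$ is an unramified \emph{cocycle}. It vanishes at $\phi_v$ by (c), so it is
zero.
\end{proof}

Each $D_k$ is specified by finitely many cochains on finite groups, and is never
modified at a later stage. By Theorem \ref{t:tower}, the tower defines Kaletha's
gerbe for $\iota$ together with its localization maps.

\begin{coro} \label{c:main}
Let $\E$ and $\loc_v$ be defined by the tower of Theorem \ref{t:main}. Let $z$ be
a global rigid cocycle for any pair $Z \subset G$, and put
$\dot z(\sigma) = z(0 \boxtimes \sigma)$.
\begin{enumerate}
\item For almost all $v$, $z \circ \loc_v$ is the unramified cocycle with value
$\dot z|_v(\phi_v)$ at $\phi_v$.
\item Suppose that $z(\loc_v(P_v))$ has odd order for every real place $v$. Then
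$z \circ \loc_v$ is the inflation of $\dot z|_v$ for almost all $v$.
\end{enumerate}
\end{coro}
\begin{proof}
The restriction of $z$ to $P$ factors through a morphism $\pi : P_k \to Z$. For
$v \notin S_k$ we have
$z(\loc_v(x \boxtimes \sigma)) = \pi(-\eta_{k,v}(\sigma)) \cdot \dot z|_v(\sigma)$.
Under the hypothesis of (2) we have $\pi(P_k^{\R}) = 0$.
\end{proof}

Call $z$ \emph{uniform} if there is a finite Galois extension $K/F$ such that
$z \circ \loc_v$ is inflated from $\Gal(K_v/F_v)$ for almost all $v$, where
$K_v = \iota_v(K)F_v$. Any larger $K$ then works as well. The cocycles in (2) are
uniform, since $\dot z$ factors through some $\Gamma_{K/F}$ and has values in
$G(K)$.

\subsection{Two obstructions}

\begin{prop} \label{p:real}
Let $\iota$ be dense and $v$ real. Suppose that $\bar z \in Z^1(F,G/Z)$ has
non-trivial image in $H^2(F_v,Z)$. Then no rigid cocycle lifting $\bar z$ is
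uniform.
\end{prop}
\begin{proof}
Suppose that a lift $z$ is uniform for $K$. Enlarge $K$ so that it is totally
complex, $Z(K) = Z(\overline F)$, and a lift $\dot z$ of $\bar z$ factors through
a map $\Gamma_{K/F} \to G(K)$. By the Chebotarev density theorem, for infinitely
many finite places $u$ the image of $\Gamma_u$ in $\Gamma_{K/F}$ is a conjugate
$\Delta$ of the image of $\Gamma_v$. For one of them $z \circ \loc_u$ gives a
cocycle $\Delta \to G(K)$ lifting $\bar z|_\Delta$. So the image of $\bar z$ in
$H^2(\Delta,Z) \simeq H^2(F_v,Z)$ is trivial, a contradiction.
\end{proof}

This applies to $G = \mathrm{SL}_2$, $Z = \mu_2$ and the cocycle of a quaternion
algebra ramified at $v$, which has a rigid lift by \cite[\S 3.6]{Kalgri}. With
Corollary \ref{c:main} we obtain the following.

\begin{coro}
There is a dense system of embeddings for which all global rigid cocycles are
uniform if and only if $F$ is totally complex. \qed
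\end{coro}

\begin{prop} \label{p:random}
Almost every system $\iota$ is dense and has the following property. For every
finite quotient $Q$ of $\E$ and every conjugacy class $\mathcal C \subset Q$, the
set of finite places $v$ such that $\loc_v(0 \boxtimes \phi_v)$ maps to
$\mathcal C$ has natural density $|\mathcal C|/|Q|$.

For such $\iota$, a rigid cocycle which is non-trivial on $P$ is not uniform, and
does not satisfy Corollary \ref{c:main}(1).
\end{prop}
\begin{proof}
Let $\sigma \in \Gamma_{K/F}$. For infinitely many $v$, the probability that
$\phi_v$ maps to $\sigma$ is at least $[K:F]^{-1}$. These events are independent,
so almost every $\iota$ is dense.

Every finite quotient of $\E$ is a quotient of some
$Q = P_k \boxtimes_\xi \Gamma_{K/F}$. There are countably many choices for $k$,
$(\iota_v|_{E_k})_{v \in S_k}$, $K \supset E_k$ and $\xi \in Z^2(\Gamma_{K/F},P_k)$.
Fix one, and fix a system $\iota$ with these restrictions. Call a localized cocycle
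$(\xi,(\lambda_{k,v}),(\eta_v))$ \emph{bad} if the elements
$e_v = (-\eta_v(\phi_v)) \boxtimes \phi_v$ of $Q$ do not have the stated
distribution. Badness is unchanged by adding coboundaries to the $\eta_v$, or by
$D \mapsto D^\gamma$, since these operations conjugate the $e_v$.

We claim that $\mathcal B = \{\rec_D \mid D \text{ bad for } \iota\}$ is a null
set in the compact group $H^1(F,M_k)^\vee$. Modulo local coboundaries, the
localized cocycles in question form a countable union of translates of compact
groups
\[ Y_T = \prod_{v \notin T} H^1(\Gamma_v/I_v,P_k), \]
where $T \supset S_k$ is finite and contains the places ramified in $K$. On such a
translate, Haar measure is obtained by choosing the $e_v$, for $v \notin T$,
independently and uniformly in the fibre of $Q$ above $\phi_v$. By the strong law
of large numbers and the Chebotarev density theorem, the bad elements form a null
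set. The continuous homomorphism $Y_T \to H^1(F,M_k)^\vee$ of Lemma \ref{l:rec}(4)
has finite kernel by (F2), so it sends null sets to null sets. This proves the
claim.

The other systems with the chosen restrictions are the $\iota\gamma$ with
$\gamma_v \in \Gamma_{E_k}$ for $v \in S_k$. If a tower for $\iota\gamma$ has a bad
term with first component $\xi$, then $\theta(\gamma) \in \mathcal B$ by Theorem
\ref{t:tower} and Proposition \ref{p:change}. By Corollary \ref{c:move}, $\theta$
is a continuous homomorphism onto an open subgroup of $H^1(F,M_k)^\vee$. So these
$\gamma$ form a null set, which proves the first assertion.

Now let $z$ be non-trivial on $P$. Let $K$ be any finite Galois extension such
that $z$ has values in $G(K)$ and $\dot z$ factors through $\Gamma_{K/F}$. Apply
the first assertion to the image of $\E$ in $G(K) \rtimes \Gamma_{K/F}$, which
contains the non-trivial normal subgroup $z(P)$. We find infinitely many $v$ split
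in $K$ such that $z(\loc_v(0 \boxtimes \phi_v)) \neq 1$. This rules out both
properties.
\end{proof}

\section{Effective localization}
\label{s:eff}

\subsection{A finite criterion}

Let $\iota$ be any dense system. Let $S$ be a finite set of places containing the
archimedean ones, and $\Gamma_S$ the Galois group of the maximal extension of $F$
unramified outside $S$. Let $G$ be a reductive group scheme over
$\mathcal O_{F,S}$ and $Z$ a finite central subgroup of multiplicative type. We do
not assume that $S$ contains the places dividing $|Z|$. Let $\bar z$ be a cocycle
$\Gamma_{E/F} \to (G/Z)(\mathcal O_{E,S})$, with $E/F$ unramified outside $S$.

For $v \notin S$, call a lift $z_v$ of $\bar z|_v$ \emph{integral} if it is
inflated from $\sigma \mapsto g^{-1}\sigma(g)$, for some $g \in G(\overline{F_v})$
whose image lies in $(G/Z)(\mathcal O_{F_v^{\mathrm{nr}}})$. This is the property
used in \cite[\S 7.1]{Taibi} to transport Whittaker data compatibly with integral
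models. Integral lifts exist by Lang's theorem, and they are unramified if $v$
does not divide $|Z|$.

\begin{prop} \label{p:eff}
For $v \in S$ let $z_v$ be a rigid cocycle lifting $\bar z|_v$. Complete this
family by arbitrary integral lifts at $v \notin S$. The following are equivalent.
\begin{enumerate}
\item Some global rigid cocycle lifting $\bar z$ has localization $z_v$, modulo
$B^1(F_v,Z)$, at every $v \in S$, and integral localization at every $v \notin S$.
\item The map $\rec_{(z_v)}$ vanishes on the finite group $Z^1(\Gamma_S,A)$.
\end{enumerate}
\end{prop}
\begin{proof}
The integral lifts at $v$ form a torsor under the cocycles whose class lies in the
image $L_v$ of $(G/Z)(\mathcal O_{F_v}) \to H^1(F_v,Z)$. By Lang's theorem
$L_v = H^1_{\mathrm{fppf}}(\mathcal O_{F_v},Z)$. This is the exact annihilator of
the unramified classes in $H^1(F_v,A)$ \cite[III, \S 1]{Milne}. By Lemma
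\ref{l:rec}(4), changing the integral lifts adds to $\rec_{(z_v)}$ an arbitrary
element of the image of the compact group $\prod_{v \notin S} L_v$ in
$Z^1(F,A)^\vee$. The annihilator of this image is $Z^1(\Gamma_S,A)$. We conclude by
Pontryagin duality and Theorem \ref{t:coherent}.
\end{proof}

To test (2), one solves $\dd\epsilon = \xi \cup c$ on a finite Galois group for
finitely many $c$, and evaluates finitely many local invariants. No global
fundamental cocycle is needed.

\subsection{An example}

We return to the example of \cite[\S 7.2]{Taibi}, writing roots of unity
multiplicatively. Let $F = \Q(\sqrt 3)$, and let $S = \{v_+,v_-\}$ be its set of
real places. The narrow Hilbert class field of $F$ is $E = F(i)$. Write
$\Gamma_{E/F} = \{1,\sigma\}$. Take $G = \mathrm{SL}_2$, $Z = \mu_2$ and
\[ \dot z(\sigma) = t = \begin{pmatrix} \sqrt 3 & 2 \\ -2 & -\sqrt 3 \end{pmatrix},
   \qquad \xi(\sigma,\sigma) = t^2 = -1. \]
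This defines the totally definite inner form of $\mathrm{SL}_2$ which is split at
all finite places. The group $Z^1(\Gamma_S,A)$ has one non-zero element $c$, the
character of $E/F$. We may take $\epsilon$ inflated from $\Gamma_{E/F}$, with
$\epsilon(\sigma,\sigma) = i$.

For $v$ finite, let $z_v$ be the unramified cocycle sending $\phi_v$ to $1$ if $v$
splits in $E$, and to $t$ otherwise. It is integral by Lang's theorem. The cocycle
in \eqref{e:localterm} is unramified, so $r_v(c,\epsilon) = 0$, even when $v$
divides $2$.

For $v$ real write $\Gamma_v = \{1,\kappa\}$. We may take $\xi_v(\kappa,\kappa)$ to
be an isomorphism $M_v \to \mu$. Let $m_v \in M_v$ satisfy $m_v(1) = 1/4$, and let
$i_v \in \overline{F_v}$ be its image, a square root of $-1$. There are two rigid
lifts of $\bar z|_v$. They have $\lambda_v \neq 0$ and
$z_v(0 \boxtimes \kappa) = \delta_v\,\iota_v(t)$ with $\delta_v = \pm 1$. The
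cocycle in \eqref{e:localterm} takes the value
$u_v = \delta_v\,\iota_v(i)/i_v \in \{\pm 1\}$ at $(\kappa,\kappa)$. Therefore
$r_v(c,\epsilon) = -u_v/4$.

By Proposition \ref{p:eff}, a global rigid cocycle lifting $\bar z$, with these
real localizations and integral at all finite places, exists if and only if
\[ u_{v_+} = -u_{v_-}. \]
When this holds, Corollary \ref{c:move} applies with $K = E$. After changing only
$\iota_{v_+}$ and $\iota_{v_-}$, by elements of $\Gamma_E$, the explicit cocycles
$z_v$ above are the localizations of a global rigid cocycle at every place of $F$.

\begin{thebibliography}{99}

\bibitem{Dillery} P.~Dillery, \emph{Rigid inner forms over global function
fields}, J. Inst. Math. Jussieu (2025), arXiv:2110.10820.

\bibitem{DEZ} J.-C.~Douai, M.~Emsalem and S.~Zahnd, \emph{Vari\'et\'es de
descente, gerbes et obstruction de Brauer--Manin}, arXiv:math/0303231.

\bibitem{Geyer} W.-D.~Geyer, \emph{Unendliche algebraische Zahlk\"orper, \"uber
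denen jede Gleichung aufl\"osbar von beschr\"ankter Stufe ist}, J. Number Theory
\textbf{1} (1969), 346--374.

\bibitem{Kalri} T.~Kaletha, \emph{Rigid inner forms of real and $p$-adic groups},
Ann. of Math. \textbf{184} (2016), 559--632.

\bibitem{Kalgri} T.~Kaletha, \emph{Global rigid inner forms and multiplicities of
discrete automorphic representations}, Invent. Math. \textbf{213} (2018),
271--369.

\bibitem{KT} T.~Kaletha and O.~Ta\"ibi, \emph{Global rigid inner forms vs
isocrystals}, Doc. Math. \textbf{28} (2023), 765--826.

\bibitem{Kang} T.~Kang, \emph{Central algebraic cohomology of Galois gerbes and
its abelianization}, arXiv:2610.01159.

\bibitem{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition,
BookSurge, 2006.

\bibitem{MS} A.~Morgan and A.~Smith, \emph{The Cassels--Tate pairing for finite
Galois modules}, arXiv:2103.08530.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number
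fields}, second edition, Springer, 2008.

\bibitem{ST} J.~Sempliner and R.~Taylor, \emph{Cocycles for Kottwitz cohomology},
arXiv:2407.06031.

\bibitem{SerreDurham} J.-P.~Serre, \emph{Modular forms of weight one and Galois
representations}, in Algebraic number fields (Durham, 1975), Academic Press, 1977,
193--268.

\bibitem{SerreCG} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Taibi} O.~Ta\"ibi, \emph{On global rigid inner forms}, arXiv:1701.01330;
published as \emph{Akizuki--Witt maps and Kaletha's global rigid inner forms},
Algebra Number Theory \textbf{12} (2018), 833--884.

\end{thebibliography}

\end{document}
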